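# The Sharp Lipschitz Constant for Smoothing by the Mean Curvature Flow

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine how large a Lipschitz constant the mean curvature flow can smooth out in arbitrary dimension and codimension. Every compact submanifold that is locally the graph of a 1-Lipschitz map is the initial value of a smooth flow. The number 1 is optimal: for each $L>1$ there is a compact submanifold, locally an $L$-Lipschitz graph, out of which no smooth flow exists. We also find the dependence on the dimension, up to a logarithm. For $n$-dimensional submanifolds of codimension greater than $n$, with continuously varying reference planes and $n$ large, the critical constant lies between $1+c/\sqrt n$ and $1+C\log n/\sqrt n$.

## 1 Introduction

A family of immersions $F_t:M\to\mathbb R^{n+m}$ of an $n$-dimensional manifold is a mean curvature flow if
$$\frac{d}{dt}F_t=H=\Delta F_t ,\tag{1.1}$$
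where $\Delta$ is the Laplacian of the induced metric. We ask which Lipschitz submanifolds can serve as initial values of a smooth solution. Throughout, $k=\min\{n,m\}$.

Let $\Sigma\subset\mathbb R^{n+m}$ be a compact topological $n$-submanifold without boundary. We say that $\Sigma$ satisfies the *$L$ Lipschitz condition* if there are $r_0>0$ and $n$-planes $P_q$, $q\in\Sigma$, such that $\Sigma\cap B_{r_0}(q)$ lies in the graph of an $L$-Lipschitz map from $P_q$ to $P_q^\perp$. The condition holds *with continuous planes* if $q\mapsto P_q$ can be chosen continuous.

A *smooth flow out of $\Sigma$* is a smooth solution of (1.1) on $M\times(0,T]$, with $M$ closed, which attains $\Sigma$ in the following sense. For every neighborhood $V$ of $\Sigma$ and all small $t$, the map $F_t$ takes $M$ into $V$ and is homologous to $\Sigma$ in $V$ modulo 2. This includes every solution that extends continuously to a homeomorphism $F_0:M\to\Sigma$.

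Ecker and Huisken [5] showed that hypersurfaces are smoothed out for every $L$. In higher codimension, Wang [17] proved smoothing when the local graph functions satisfy $\det(I+df^Tdf)^{-1/2}>K$ for some $K(n,m)$ close to 1. He pointed to the Lipschitz minimal cone of Lawson and Osserman [9] as the reason for a restriction. Smallness is also assumed by Koch and Lamm [8], who treat entire graphs, and by Hershkovits [6], who treats Reifenberg flat sets.

Larger slopes have been handled for graphs over one fixed space. Lubbe [10] studied entire graphs of strict contractions. Smooth area-decreasing maps are treated in [14], [12] and [15]. For entire *Lagrangian* graphs, Chau, Chen and He [1] allow any Lipschitz constant below 1. Chau, Chen and Yuan [2] reach $1+\eta(n)$, where $\eta(n)>0$ comes from a compactness argument.

Our first result needs no smallness, no global graph structure and no Lagrangian condition.

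**Theorem A** *Let $\Sigma$ be a compact $n$-dimensional submanifold of $\mathbb R^{n+m}$ satisfying the $L$ Lipschitz condition. Assume that either*

*(i) $L\le 1$, or*

*(ii) $L\le 1+\dfrac{1}{150\sqrt k}$ and the planes are continuous.*

*Then there is a smooth flow $\Sigma_t$, $0<t\le T$, of embedded submanifolds out of $\Sigma$. It satisfies $|A|^2\le C/t$, and its Hausdorff distance from $\Sigma$ is at most $C\sqrt t$, where $C=C(n,m)$. In case (ii), $T$ depends only on $n$, $m$, $r_0$ and the modulus of continuity of $P_q$.*

In particular, the constant $K$ in Wang's theorem can be taken to be $1/\sqrt2$ in all dimensions. Case (ii) includes graphs that are not area-decreasing. The second result shows that little more can be true.

**Theorem B** *There is $k_0$ such that the following holds when $k\ge k_0$ and $L=1+150\,\dfrac{\log k}{\sqrt k}$.*

*(i) If $m>n$, there is a compact $n$-dimensional submanifold of $\mathbb R^{n+m}$ that satisfies the $L$ Lipschitz condition with continuous planes, and out of which there is no smooth flow.*

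*(ii) For all such $n$ and $m$, there are smooth compact submanifolds that satisfy the $L$ Lipschitz condition with a common $r_0$ and a common modulus of continuity of the planes, and whose flows become singular at times tending to zero.*

**Corollary A** *The $L$ Lipschitz condition guarantees a smooth flow in all dimensions and codimensions if and only if $L\le1$. For $m>n\ge k_0$, the supremum $L_*(n,m)$ of the constants that guarantee a smooth flow when the planes are continuous satisfies*
$$\frac1{150\sqrt n}\le L_*(n,m)-1\le \frac{150\log n}{\sqrt n}.$$

This is immediate from the two theorems. Their proofs also give a statement about entire graphs.

**Corollary B** *If $f:\mathbb R^n\to\mathbb R^m$ has Lipschitz constant at most $1+1/(150\sqrt k)$, its graph has a smooth graphical flow for all $t>0$. This flow has Lipschitz constant at most $1+1/(69\sqrt k)$ and satisfies $|A|^2\le C(n,m)/t$. For large $n$ there is a smooth map $\mathbb R^n\to\mathbb R^{n+1}$, with periodic differential and Lipschitz constant at most $1+150\log n/\sqrt n$, whose graph becomes singular in finite time.*

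Entire minimal graphs with Lipschitz constant below $\sqrt2$ are flat in every dimension; see [3, §7] or Lemma 4.1 below. The obstruction in Theorem B is therefore of a different kind from the Lawson–Osserman cone. It is a neck pinch.

We do not know whether the logarithm in Corollary A can be removed, or whether continuity of the planes is needed in Theorem A(ii). Uniqueness is not addressed.

As in [5] and [17], Theorem A is proved by estimating smooth approximations. The main new point is in §3. A bound $L>1$ on the slope need not be preserved, but the Codazzi equations allow a suitable convex function of the slopes to be a subsolution in a window of width about $k^{-1/2}$ beyond 1. The curvature estimate follows in §4, and §5 reduces case (i) to case (ii) and constructs the flow. The example in §6 is a plane with a low circular step. It is related to the equivariant Lagrangians studied by Neves [11], and barriers of the general type used there appear in [4]. Our barriers apply to every nearby flow, with or without symmetry.

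## 2 Preliminaries

Write $\Box=\frac d{dt}-\Delta$. We identify an $n$-plane $P$ with the reflection $J=2\pi_P-I$, where $\pi_P$ is the orthogonal projection. The angle between two planes means their largest principal angle. Its tangent is the *slope* of one plane over the other.

Let $\theta_1,\dots,\theta_k$ be the principal angles between a tangent plane and $P$, and put $\theta_i=0$ for $i>k$. Set
$$s_i=-\cos2\theta_i,\qquad c_i=\sin2\theta_i,\qquad \lambda_i=\tan\theta_i .$$
The slope is at most $L$ exactly when all $s_i\le (L^2-1)/(L^2+1)$. There are orthonormal bases $e_1,\dots,e_n$ of the tangent space and $\nu_1,\dots,\nu_m$ of the normal space with
$$\langle Je_i,e_j\rangle=-s_i\delta_{ij},\qquad \langle J\nu_\alpha,\nu_\beta\rangle=s_\alpha\delta_{\alpha\beta},\qquad \langle Je_i,\nu_\alpha\rangle=-c_i\delta_{i\alpha}.$$
Let $h_{\alpha il}=\langle A(e_i,e_l),\nu_\alpha\rangle$, with $h_{\alpha il}=0$ for $\alpha>m$. Let $S$ be the restriction of $-\langle J\cdot,\cdot\rangle$ to the tangent space. Its evolution equation is due to Tsui and Wang [14]. We use it in the following form.

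**Lemma 2.1** *Let $J$ be constant and let $\varphi$ be a smooth function. Then*
$$\Box\operatorname{tr}\varphi(S)=2\sum_{\alpha,i,l}\varphi'(s_i)(s_i+s_\alpha)h_{\alpha il}^2-\sum_{i,j,l}\varphi'[s_i,s_j]\,S_{ij;l}^2,\tag{2.1}$$
*where $\varphi'[a,b]=(\varphi'(a)-\varphi'(b))/(a-b)$, $\varphi'[a,a]=\varphi''(a)$, and*
$$S_{ij;l}=c_ih_{ijl}+c_jh_{jil}.\tag{2.2}$$

*Proof.* Extend $e_i$ by parallel transport along radial geodesics, and in time by $\frac d{dt}e_i=\nabla_i^\perp H$. At the given point $D_{e_l}e_i=\sum_\alpha h_{\alpha il}\nu_\alpha$, which gives (2.2). By the Codazzi equations, $\Box e_i=\sum_{\alpha,j,l}h_{\alpha il}h_{\alpha jl}e_j$. Hence
$$\Box S_{ii}=-2\langle J\Box e_i,e_i\rangle+2\sum_l\langle JD_{e_l}e_i,D_{e_l}e_i\rangle=2\sum_{\alpha,l}(s_i+s_\alpha)h_{\alpha il}^2 .$$
Now apply the formula for the second derivative of a trace function. □

The symmetry of the second fundamental form enters through the next lemma.

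**Lemma 2.2** *If $a_{ijl}=a_{ilj}$, with all indices running over the same finite set, then*
$$\sum a_{ijl}a_{jil}\ge-\tfrac12\sum a_{ijl}^2\qquad\text{and}\qquad\sum(a_{ijl}+a_{jil})^2\ge\sum a_{ijl}^2 .$$

*Proof.* We have $0\le\sum(a_{ijl}+a_{jil}+a_{lij})^2=3\sum a_{ijl}^2+6\sum a_{ijl}a_{jil}$. The second inequality follows from the first by expanding the square. □

Let $v=\prod\sec\theta_i$, the reciprocal of the function $*\Omega$ of [16], [17]. Taking $\varphi(s)=-\frac12\log\frac{1-s}2$ in (2.1) recovers Wang's formula
$$\Box\log v=-|A|^2-\sum\lambda_i\lambda_jh_{ijl}h_{jil}.$$
By Lemma 2.2 with $a_{ijl}=\lambda_ih_{ijl}$, wherever the slope is at most $L$ we have
$$\Box\log v\le-\Big(1-\frac{L^2}2\Big)|A|^2 .\tag{2.3}$$

Finally, $\Box|F-X_0|^2=-2n$ for every fixed point $X_0$. Consequently a proper flow stays within distance $\sqrt{2nt}$ of its initial image [17, Corollary 2.1]. We also use the standard facts that a closed smooth flow continues as long as $|A|$ is bounded, and that a bound on $|A|$ gives interior bounds on all its derivatives; see [13].

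## 3 Gradient estimates

Put
$$\eta=\frac1{70\sqrt k},\qquad L_1=\Big(\frac{1+\eta}{1-\eta}\Big)^{1/2}\le1+\frac1{69\sqrt k}.$$
Thus the slope is at most $L_1$ exactly when all $s_i\le\eta$.

Choose a smooth function $0\le\chi\le1$ with $\chi=0$ on $(-\infty,-9\eta]$ and $\chi=1$ on $[-8\eta,\infty)$. Choose a smooth $\tilde\chi\ge0$ supported in $(\eta/2,5\eta/8)$ with integral $3/4$. Define $\varphi$ by
$$\varphi''=13\eta\chi+\tilde\chi,\qquad \varphi=0\ \text{ on }(-\infty,-9\eta].$$
Then $\varphi$ is convex and nondecreasing, and
$$\varphi'(\eta)\le130\eta^2+\tfrac34<1,\qquad\varphi(\eta)>\frac\eta4,\qquad k\,\varphi(\eta/2)\le587k\eta^3<\frac\eta8 .\tag{3.1}$$
The last inequality is what fixes the size of $\eta$.

**Lemma 3.1** *Let $J$ be constant. At any point where all $s_i\le\eta$, we have $\Box\operatorname{tr}\varphi(S)\le0$.*

*Proof.* Let $I_0=\{i:s_i>-\eta\}$ and $I=\{i:s_i\ge-8\eta\}$. Both are subsets of $\{1,\dots,k\}$. A term of (2.1) can be positive only if $s_i+s_\alpha>0$, and then $i,\alpha\in I_0$. So the positive terms add up to at most
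$$4\eta\sum_{i,j\in I_0}\sum_l\varphi'(s_i)h_{jil}^2 .\tag{3.2}$$

First consider $l\in I$. For $i,j\in I$ we have $c_i^2\ge1-64\eta^2$ and $\varphi'[s_i,s_j]\ge13\eta$. By Lemma 2.2 with $a_{ijl}=c_ih_{ijl}$, this part of (3.2) is at most
$$\frac{4\eta}{1-64\eta^2}\sum_{i,j,l\in I}S_{ij;l}^2\le\sum_{i,j,l\in I}\varphi'[s_i,s_j]S_{ij;l}^2 .$$

Now let $i,j\in I_0$ and $l\notin I$. By (2.2),
$$c_jh_{jil}=S_{ij;l}-S_{il;j}+c_lh_{lij}.$$
Since $c_j^2\ge1-\eta^2$, it follows that
$$4\eta\varphi'(s_i)h_{jil}^2\le13\eta\varphi'(s_i)\big(S_{ij;l}^2+S_{il;j}^2+h_{lij}^2\big).$$
Each of the three terms on the right is absorbed by a negative term of (2.1).

- For the first, $\varphi'[s_i,s_j]\ge13\eta\ge13\eta\varphi'(s_i)$.
- For the second, $\varphi'(s_l)\le13\eta^2\le\frac12\varphi'(s_i)$ and $s_i-s_l\le2$. Hence $\varphi'[s_i,s_l]\ge\frac14\varphi'(s_i)\ge13\eta\varphi'(s_i)$.
- For the third, the first sum in (2.1) contains $2\varphi'(s_i)(s_i+s_l)h_{lij}^2\le-14\eta\varphi'(s_i)h_{lij}^2$.

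No negative term has been used twice. □

We now let the reference plane vary.

**Proposition 3.1** *Let $F_t$ be a smooth flow of a closed manifold. Let $J(X)$ be a smooth field of $n$-planes on the $\rho$-neighborhood of the initial image, with $|DJ|\le\rho^{-1}$ and $|D^2J|\le\rho^{-2}$. Compute the $s_i$ at each point $X$ of the flow with respect to $J(X)$. There is $\tau=\tau(n,m)>0$ such that, if all $s_i\le\eta/2$ initially, then all $s_i<\eta$ as long as the flow exists and $t\le\tau\rho^2$.*

*Proof.* For $\tau<1/(2n)$ the flow stays in the domain of $J$. Put
$$G=\operatorname{tr}\varphi(S)+\frac{\eta}{16k}\log v .$$
This is a smooth function of $J$ and the tangent plane on the compact set where all $s_i\le\eta$. On that set $0\le\log v\le k/2$. At most $k$ of the $s_i$ differ from $-1$, so (3.1) gives $G\le5\eta/32$ initially.

Since $\Box F=0$, the dependence of $J$ on $X$ contributes at most $C(|A|/\rho+1/\rho^2)$ to $\Box G$. As long as all $s_i\le\eta$, Lemma 3.1 and (2.3) therefore give
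$$\Box G\le-\frac{\eta}{48k}|A|^2+C\Big(\frac{|A|}\rho+\frac1{\rho^2}\Big)\le\frac{C'}{\rho^2},$$
with $C'=C'(n,m)$. If $C'\tau\le\eta/16$, the maximum principle keeps $G<\eta/4$. But at a point where some $s_i=\eta$ we would have $G\ge\varphi(\eta)>\eta/4$. □

## 4 Curvature estimates

**Lemma 4.1** *Let $\Sigma_t$, $-\infty<t\le0$, be a smooth flow of entire graphs with bounded curvature and slope at most $L<\sqrt2$. Then $\Sigma_t$ is a plane.*

*Proof.* Assume $0\in\Sigma_0$. Let $\varrho=(-4\pi t)^{-n/2}e^{|X|^2/4t}$ and $\Theta(t)=\int_{\Sigma_t}\varrho$. Huisken's monotonicity formula [7], in the weighted form given in [4], states that
$$\frac d{dt}\int f\varrho=\int\Big(\Box f-f\,\Big|H-\frac{X^\perp}{2t}\Big|^2\Big)\varrho .$$
With $f=1$, we see that $\Theta$ is nonincreasing and $\Theta\ge1$. With the bounded function $f=\log v\ge0$, inequality (2.3) gives $\int_{-\infty}^0\int|A|^2\varrho\,dt<\infty$. So there are $t_j\to-\infty$ with $|t_j|\int_{\Sigma_{t_j}}|A|^2\varrho\to0$.

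The submanifolds $|t_j|^{-1/2}\Sigma_{t_j}$ are graphs of $L$-Lipschitz maps $u_j$. The values $u_j(0)$ are bounded because $\Theta\ge1$, and $D^2u_j\to0$ in $L^2_{loc}$. By the Poincaré inequality, a subsequence converges to an affine map, locally uniformly and in $W^{1,2}_{loc}$. Thus $\Theta(t_j)$ tends to the Gaussian area of an affine plane, which is at most 1.

Hence $\Theta\equiv1$ and $\Sigma_t=\sqrt{-t}\,\Sigma_{-1}$. Since the curvature stays bounded as $t\to0$, it vanishes. □

**Proposition 4.1** *Under the hypotheses of Proposition 3.1, the flow exists on $[0,\tau\rho^2]$ and satisfies $|A|^2\le C(n,m)/t$ there.*

*Proof.* It suffices to prove the estimate on the part of this interval where the flow exists. Suppose it fails. Then there are flows as in Proposition 3.1, with scales $\rho_j$, and points $(x_j,t_j)$ with $t_j\le\tau\rho_j^2$, such that $t|A|^2$ attains its maximum over $[0,t_j]$ at $(x_j,t_j)$ and these maxima tend to infinity.

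Rescale parabolically about $(x_j,t_j)$ by the factor $Q_j=|A|(x_j,t_j)$. The new flows have $|A|^2\le2$ on $[-t_jQ_j^2/2,0]$ and $|A|=1$ at the base point. Since $\rho_jQ_j\to\infty$, the plane fields subconverge to a constant plane $P$.

A subsequence of the flows converges smoothly to a complete connected ancient flow with bounded curvature. The limit is not flat, and its slope over $P$ is at most $L_1<\sqrt2$. By completeness and the slope bound, the projection of each time slice to $P$ is a covering map, so each slice is an entire graph. This contradicts Lemma 4.1. □

## 5 Proof of Theorem A

We first show that case (i) is contained in case (ii). Averaging the local reference planes goes back to Whitehead's transverse fields [18], and volume forms are averaged in [17]. At $L=1$ such an average can degenerate, and a rigidity argument is needed.

**Lemma 5.1** *If $\Sigma$ satisfies the 1 Lipschitz condition, then it satisfies it with continuous planes, for a possibly smaller $r_0$.*

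*Proof.* Call a plane $J$ *admissible* on an open set $N\subset\Sigma$ if $\langle J\xi,\xi\rangle\ge0$ for every secant $\xi=X-X'$ with $X,X'\in N$. By invariance of domain, this says that $N$ is a 1-Lipschitz graph over an open subset of the plane. Call a continuous plane field on an open set $O\subset\Sigma$ *good* if each point has a neighborhood $N\subset O$ such that $J(X)$ is admissible on $N$ for all $X\in N$.

By hypothesis, $\Sigma$ is covered by finitely many open sets carrying constant good fields. It suffices to show that if $O$ and $O'$ carry good fields, then so does $O\cup O'$. Compactness then gives a uniform $r_0$.

*Step 1: linear algebra.* Let $J_\Pi$ be the reflection in an $n$-plane $\Pi$. Call a symmetric matrix $Z$ *positive at $\Pi$* if $J_\Pi Z+ZJ_\Pi\ge0$. Equivalently, $Z\ge0$ on $\Pi$ and $Z\le0$ on $\Pi^\perp$. A plane $J$ is positive at $\Pi$ exactly when $\Pi$ has slope at most 1 over it. If $Z$ is positive at $\Pi$, the following hold.

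(a) $J_\Pi$ preserves $\ker Z$. Indeed, if $Z\xi=0$, the nonnegative form $J_\Pi Z+ZJ_\Pi$ vanishes on $\xi$. The matrix therefore annihilates $\xi$, which gives $ZJ_\Pi\xi=0$.

(b) If $Z$ is invertible, then $\operatorname{sign}Z=Z|Z|^{-1}$ is the reflection in an $n$-plane and is positive at $\Pi$. The signature of $Z$ is $(n,m)$ by its signs on $\Pi$ and $\Pi^\perp$. Write $J_\Pi Z=U|Z|$, where $U=J_\Pi\operatorname{sign}Z$ is orthogonal. If $U\xi=\mu\xi$ for a complex vector $\xi\ne0$, then $\langle J_\Pi Z\xi,\xi\rangle=\mu\langle|Z|\xi,\xi\rangle$, so $\operatorname{Re}\mu\ge0$. Hence $U+U^T\ge0$.

*Step 2: rigidity.* For a connected open set $N\subset\Sigma$, let $E_N$ be the space of vectors tangent to $N$ almost everywhere. Let $E_N'$ be the space of vectors normal to $N$ almost everywhere. We claim that if $J$ and $J'$ are both admissible on $N$, then
$$W:=\ker(J+J')\subset E_N\oplus E'_N .\tag{5.1}$$

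Let $P$ be the plane of $J$, and write $N$ as the graph of $f$ over $P$. The space $W$ is $J$-invariant, so $W=W_1\oplus W_2$ with $W_1\subset P$ and $W_2\subset P^\perp$. By (a), almost every tangent plane splits as $\Pi=(\Pi\cap W)\oplus(\Pi\cap W^\perp)$. Thus $Df$ maps $W_1$ into $W_2$, and $P\ominus W_1$ into $P^\perp\ominus W_2$.

On a small product box we therefore have $f(x_1,x_2)=f_1(x_1)+f_2(x_2)$, with $x_1\in W_1$ and $f_1$ valued in $W_2$. The secants with $x_2$ fixed lie in $W$, where $J'=-J$. They must then satisfy $\langle J\xi,\xi\rangle=0$. So $f_1$ preserves distances and is affine.

It follows that $\Pi\cap W$ is almost everywhere constant, first locally and then on $N$. The same is true of its orthogonal complement in $W$, which is $\Pi^\perp\cap W$. This proves (5.1).

Put $K_N=\pi_{E_N}-\pi_{E_N'}$. For almost every tangent plane of $N$,
$$J_\Pi K_N+K_NJ_\Pi=2(\pi_{E_N}+\pi_{E'_N})\ge0 .\tag{5.2}$$
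Secants $\xi$ of $N$ are orthogonal to $E_N'$, so $\langle K_N\xi,\xi\rangle\ge0$.

*Step 3: patching.* Let $J,J'$ be good on $O,O'$, and let $\chi+\chi'=1$ be a subordinate partition of unity on $O\cup O'$. Cover $O\cup O'$ by connected open sets $N_\mu$ so small that $J(X)$ is admissible on $N_\mu$ for all $X\in N_\mu\cap\operatorname{supp}\chi$, and likewise for $J'$ and $\chi'$. With a locally finite partition of unity $\{\chi_\mu\}$ subordinate to this cover, set
$$Z(X)=\chi J+\chi'J'+\sum_\mu\chi_\mu K_{N_\mu}.$$
Each $X_0$ has a neighborhood $N_0$ with the following property for all $X$ near $X_0$. Every summand of $Z(X)$ is nonnegative on the secants of $N_0$, and is positive at almost every tangent plane of $N_0$.

The matrix $Z(X)$ is invertible. Suppose $Z\xi=0$ with $\xi\neq0$. By (5.2) and the positivity of each summand, $\xi$ is orthogonal to $E_{N_\mu}\oplus E'_{N_\mu}$ whenever $\chi_\mu(X)>0$. Then $\chi J\xi+\chi'J'\xi=0$. This forces $\chi=\chi'=\frac12$ and $\xi\in\ker(J+J')$, contradicting (5.1).

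So $\operatorname{sign}Z$ is a continuous plane field. The secant inequality for $Z(X)$ shows that $N_0$ is a Lipschitz graph over the plane $\operatorname{sign}Z(X)$, with a constant that is uniform for $X$ near $X_0$. Its domain therefore contains a disc of uniform radius about the projection of $X_0$. By (b), the slope is at most 1 almost everywhere, so the graph is 1-Lipschitz over this disc. Hence $\operatorname{sign}Z$ is good. □

From now on assume (ii). Write $\pi_q$ for the projection to $P_q$, with the origin placed at $q$, and $D_a\subset P_q$ for the disc of radius $a$. For $a\le r_0/4$, the set $\Sigma\cap B_{r_0}(q)$ contains a graph $\Sigma(q,a)$ over $\overline D_a$, and
$$\Sigma\cap B_a(q)\subset\Sigma(q,a)\subset B_{3a/2}(q).$$

**Lemma 5.2** *Let $\Psi:\Sigma\to\mathbb R^{n+m}$ be continuous with $|\Psi(x)-x|<a/4$, and suppose $\pi_q\circ\Psi$ is locally injective on $\Sigma(q,a)$. Then $\pi_q\circ\Psi$ maps $\{x\in\Sigma(q,a):\pi_q\Psi(x)\in D_{a/2}\}$ homeomorphically onto $D_{a/2}$. The resulting graph over $D_{a/2}$ contains $\Psi(\Sigma)\cap B_{a/2}(q)$.*

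*Proof.* Identify $\Sigma(q,a)$ with $\overline D_a$. Then $\pi_q\circ\Psi$ is a local homeomorphism of $D_a$, so its local degree is constant and equal to $\pm1$. It is within $a/4$ of the identity, so its degree over each point of $D_{a/2}$ is 1. Each such point thus has exactly one preimage. Finally, $\Psi(x)\in B_{a/2}(q)$ implies $x\in B_a(q)$. □

**Lemma 5.3** *For each small $\beta>0$ there are maps $\Psi_j:\Sigma\to\mathbb R^{n+m}$ converging uniformly to the inclusion with the following properties. Each $\Psi_j$ is a smooth immersion for some smooth structure on $\Sigma$, and its tangent plane at $x$ makes an angle at most $\arctan L+\beta$ with $P_x$.*

*Proof.* Say that a continuous map $\Psi$ *has angle at most $\vartheta$* if every $x$ has a neighborhood on which $\Psi$ is injective and all its secants make an angle at most $\vartheta$ with $P_x$. The inclusion has angle at most $\arctan L$.

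Given $\beta'>0$, choose $a$ so small that the planes vary by at most $\beta'$ on each ball $B_{2a}(q)$. Take a maximal $a/16$-separated subset of $\Sigma$. Divide it into $N=N(n+m)$ classes, so that the balls $B_{2a}(q)$ within each class are disjoint.

Let $\Psi$ be within $a/16$ of the inclusion and have angle at most $\vartheta<\pi/3$. Let $q$ belong to a given class. Lemma 5.2 gives a graph function $u$ on $D_{a/2}$. It is locally, hence globally, Lipschitz with constant $\tan(\vartheta+\beta')$. Replace $u$ by
$$u+\zeta(u_\varepsilon-u),$$
where $u_\varepsilon$ is a mollification and $\zeta$ is a cutoff compactly supported in $D_{a/2}$ and equal to 1 on $D_{a/4}$. Do this for every $q$ in the class.

For small $\varepsilon$, the new map is arbitrarily close to $\Psi$ and has angle at most $\vartheta+3\beta'$. Its image is locally smooth at the points within $a/16$ of these centers, and it remains so wherever it was so before. After $N$ rounds the image is locally smooth everywhere. Take $\beta'=\beta/(3N)$. □

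*Proof of Theorem A.* The value $s=\eta/2$ corresponds to a slope greater than $1+1/(140\sqrt k)$. So there is a small $\beta=\beta(k)>0$ such that an angle at most $\arctan L+2\beta$ implies that all $s_i\le\eta/2$.

Average nearby reflections $J_q$ with a smooth partition of unity and take the sign. This gives a smooth field $J(X)$ on the $2\rho$-neighborhood of $\Sigma$ that obeys the derivative bounds of Proposition 3.1, and that makes an angle at most $\beta$ with $P_q$ whenever $|X-q|<2\rho$. Here $\rho$ depends only on $n$, $m$ and the modulus of continuity.

For large $j$, Propositions 3.1 and 4.1 apply to the flow $F_j$ starting from the map $\Psi_j$ of Lemma 5.3. It exists on $[0,\tau\rho^2]$ with $|A|^2\le C/t$. Integrating $|H|$ in time gives
$$|F_j(x,t)-x|\le C\sqrt t+o(1)\qquad(j\to\infty).\tag{5.3}$$

Put $a=\min\{r_0/4,\rho/2\}$, and choose $T\le\tau\rho^2$ with $C\sqrt T<a/8$. On $\Sigma(q,a)$ and for $t\le T$, the tangent planes of $F_j$ make an angle at most $\arctan L_1+\beta$ with $P_q$. By Lemma 5.2, $F_j(\Sigma,t)\cap B_{a/2}(q)$ lies in a single graph $u_{j,q}(\cdot,t)$ over $D_{a/2}$.

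These functions are uniformly Lipschitz and solve the nonparametric form of (1.1). All their derivatives are uniformly bounded on compact subsets of $D_{a/2}\times(0,T]$. Pass to a subsequence along which they converge for every $q$ in a finite $a/8$-net of $\Sigma$. The limit graphs fit together to form a smooth flow of compact embedded submanifolds $\Sigma_t$, with $|A|^2\le C/t$.

The distance estimate follows from (5.3). For fixed $t$ and large $j$, $F_j(\Sigma,t)$ is a small normal graph over $\Sigma_t$. By (5.3), $F_j(\cdot,t)$ is homotopic to the inclusion within the $2C\sqrt t$-neighborhood of $\Sigma$. So $\Sigma_t$ is a flow out of $\Sigma$. □

*Proof of the first part of Corollary B.* Compose $f$ with the 1-Lipschitz map that equals $x$ for $|x|\le j$ and $(2j-|x|)_+\,x/|x|$ otherwise. The result is constant outside a ball. Extend it periodically and mollify it at scale $1/j$.

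We obtain compact graphs in the product of a flat torus with $\mathbb R^m$, with no larger Lipschitz constant. Since $J$ is now constant, the proofs of Propositions 3.1 and 4.1 apply with $\rho=\infty$. The flows exist for all time, with slope at most $L_1$ and $|A|^2\le C/t$. In particular their graph functions satisfy $|\partial_tu|\le C/\sqrt t$. A subsequence converges to the required solution. □

## 6 Proof of Theorem B

Let $m>n$, with $n$ sufficiently large. Write $X=(x,y,z)\in\mathbb R^n\times\mathbb R^{m-1}\times\mathbb R$, and regard $\mathbb R^n$ as a subspace of $\mathbb R^{m-1}$. Put
$$w=\frac{12\log n}{\sqrt n},\qquad\ell=6w,\qquad\sigma=\frac z{\sqrt\ell},\qquad Y=y-\sigma x,\qquad R=|X|^2 .$$
Our model $\mathcal M$ is the part of $\{Y=0\}$ made up of three pieces:
$$\{\sigma=0,\ |x|\ge1\},\qquad\{0\le\sigma\le\ell,\ |x|=1\},\qquad\{\sigma=\ell,\ |x|\le1\}.$$
It is a plane in which the unit disc has been raised on a cylindrical wall. On the wall,
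$$R=1+(1+\ell)\sigma^2 .\tag{6.1}$$
The wall is thus slightly narrower near its foot than near its top. We shall show that the foot pinches while the top is still present.

**Lemma 6.1** *$\mathcal M$ is the graph over $P_*=\{(x,-x,0):x\in\mathbb R^n\}$ of a map with Lipschitz constant at most $\frac{1+\ell}{1-\ell}\le1+145\frac{\log n}{\sqrt n}$.*

*Proof.* On $\mathcal M$ we have $y\in\mathbb R^n$. Use the coordinates $\xi=(x-y)/\sqrt2$ and $\big((x+y)/\sqrt2,\,z\big)$, and let $r=|\xi|$. Then $\mathcal M$ is the graph of $\xi\mapsto(f(r)\xi/r,\ z(r))$, where

- $f=\frac{1+\ell}{1-\ell}\,r$ and $z=\ell^{3/2}$ for $r\le(1-\ell)/\sqrt2$;
- $f=\sqrt2-r$ and $z=\sqrt\ell\,(1-\sqrt2r)$ for $(1-\ell)/\sqrt2\le r\le1/\sqrt2$;
- $f=r$ and $z=0$ for $r\ge1/\sqrt2$.

The singular values are $f/r$ and $(f'^2+z'^2)^{1/2}$. All are at most $(1+\ell)/(1-\ell)$. □

Define
$$t_1=\frac{1+10w^2}{2n}\le\frac{0.51}n,\qquad b(t)=1+16w^2-2nt,$$
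so that $b\ge6w^2$ on $[0,t_1]$. With $\mathbf e$ a fixed unit vector of $\mathbb R^n$, consider the $m$-dimensional half-balls
$$\mathcal H_t=\Big\{x=\sqrt{\tfrac34b(t)}\;\mathbf e,\quad\sigma\ge5w,\quad|X|\le3\Big\}.$$
The model avoids $\partial\mathcal H_0$. It meets $\mathcal H_0$ exactly once, transversally, in the raised disc.

**Proposition 6.1** *For each large $n$ and each $m>n$ there are $Q>3$ and $\delta\in(0,\operatorname{dist}(\mathcal M,\partial\mathcal H_0))$ with the following property. There is no smooth proper flow $F:M\times[0,3/n]\to\mathbb R^{n+m}$ such that $F_0(M)\cap B_{Q^4}$ lies in the $\delta$-neighborhood of $\mathcal M$ and $F_0$ has odd intersection number with $\mathcal H_0$.*

*Proof.* Suppose $F$ is such a flow. We choose first $Q$ large and then $\delta$ small. Let $u=R+2nt$, so that $\Box u=0$. In Steps 1 to 4 we take $t\le t_1$.

*Step 1. In $\overline B_Q$ the flow satisfies*
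$$|\sigma|\le2\ell,\qquad|Y|\le\frac2{n\sqrt\ell}.\tag{6.2}$$

We have $\Box\sigma=0$ and $|\nabla\sigma|\le\ell^{-1/2}$. Also $\Box Y=2\nabla\sigma\cdot\nabla x$, so
$$|\Box Y|\le2\ell^{-1/2}.\tag{6.3}$$
In $\overline B_{Q^3}$ the flow stays within distance 2 of $\mathcal M$. Hence $|y|,|z|\le3$ and $|Y|\le3+3Q^3\ell^{-1/2}$ there. The maximum principle in this ball gives
$$|z|\le\ell^{3/2}+\varepsilon+\frac{3u}{Q^6},\qquad|Y|\le\frac{2t}{\sqrt\ell}+\varepsilon+\big(3+3Q^3\ell^{-1/2}\big)\frac u{Q^6},$$
where $\varepsilon\to0$ as $\delta\to0$ with $Q$ fixed. Since $u\le Q^2+2$ in $\overline B_Q$, (6.2) follows.

*Step 2. Let $g(t)=1+\ell-2nt$, so that $\ell/2\le g\le2$. At points of $\overline B_Q$ where $R\ge(1-2nt)/2$,*
$$|\nabla\sigma|^2\le\frac{18+12|\nabla Y|^2}{g}.\tag{6.4}$$

For a unit tangent vector $e$,
$$(x,\sqrt\ell\,)\,D_e\sigma=(D_ey-\sigma D_ex-D_eY,\ D_ez).$$
Hence
$$(|x|^2+\ell)|\nabla\sigma|^2\le2(1+\sigma^2)+2|\nabla Y|^2\le3+2|\nabla Y|^2 .$$
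By (6.2), $R\le2(|x|^2+\ell)$. Thus $3(|x|^2+\ell)\ge R+\ell\ge g/2$, which gives (6.4).

*Step 3. Supersolutions.* Put $\Lambda=48n/\ell$ and $\gamma(t)=\frac{37}2\log\big(g(0)/g(t)\big)$. Then $\gamma'=37n/g$ and $0\le\gamma\le10\log n$. For $c\in\mathbb R$ define
$$E_c^\pm=\exp\Big(\pm\sqrt n\,(\sigma-c)-\sqrt n\,w+\gamma(t)-\Lambda|Y|^2\Big).$$
We claim that $\Box E_c^\pm\ge0$ wherever (6.4) holds. By (6.3),
$$\frac{\Box E_c^\pm}{E_c^\pm}\ge\gamma'+2\Lambda|\nabla Y|^2-\frac{4\Lambda|Y|}{\sqrt\ell}-2n|\nabla\sigma|^2-8\Lambda^2|Y|^2|\nabla Y|^2 .$$
By (6.4), $2n|\nabla\sigma|^2\le36n/g+\Lambda|\nabla Y|^2$. By (6.2), since $n\ell^2\to\infty$,
$$8\Lambda|Y|^2\le\frac{1536}{n\ell^2}\le1,\qquad\frac{4\Lambda|Y|}{\sqrt\ell}\le\frac{384}{\ell^2}\le\frac ng .$$
These inequalities prove the claim.

We record two further properties. Since $\sqrt n\,w=12\log n$,
$$E_c^\pm\le n^{-2}\quad\text{where }\pm(\sigma-c)\le0 .\tag{6.5}$$
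On $\mathcal M$ at $t=0$, we have $E_c^\pm\ge1$ where $\pm(\sigma-c)\ge w$.

*Step 4. Barriers.* Let $\psi(s)=\frac12(1-e^{-s})$ and $\kappa(s)=(1-s)(2s-1)$. Define
$$\begin{aligned}W_1&=\psi(u-1-5w^2)-E_w^+-E_w^-,\\ W_2&=\psi(u-2)-E_w^-,\\ W_3&=b\,\kappa(R/b)-E_{5w}^+-E_{5w}^- .\end{aligned}$$
We claim that along the flow in $\overline B_Q$,
$$W_i<17t+u/Q^2\qquad(i=1,2,3).\tag{6.6}$$

The first term of each $W_i$ is less than $1/2$, so (6.6) holds on $\partial B_Q$.

On $\mathcal M$ at $t=0$, each $W_i$ is negative. Indeed, by (6.1), the first term of $W_1$ is nonpositive where $0<\sigma<2w$, that of $W_2$ where $\sigma>0$, and that of $W_3$ where $4w<\sigma<6w$. At all other points one of the exponentials is at least 1. So (6.6) holds at $t=0$ when $\delta$ is small.

Consider a first point of equality in (6.6). There $\Box W_i\ge17$, and the first term of $W_i$ is positive. For $i=1,2$ this means $u>u_0$, where $u_0=1+5w^2$ or $u_0=2$. For $i=3$ it means that $s=R/b$ lies in $(\frac12,1)$. In each case $R\ge(1-2nt)/2$, so Step 3 applies. Using $|\nabla R|^2\le4R$, we find
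$$\Box\psi(u-u_0)=\tfrac12e^{-(u-u_0)}|\nabla R|^2\le2ue^{-(u-u_0)}\le2u_0\le4$$
and
$$\Box\big(b\,\kappa(R/b)\big)=-4n(1-s)^2+\frac{4|\nabla R|^2}b\le16 .$$
Hence $\Box W_i\le16$, a contradiction. This proves (6.6).

*Step 5. Conclusion.* In $\overline B_3$ we have $2n^{-2}+17t+u/Q^2\le10/n$ for $t\le t_1$ and $Q$ large. On the other hand, $nw^2\to\infty$. So (6.5) and (6.6) have three consequences in $\overline B_3$.

(1) *At time $t_1$ the flow has no point with $\sigma=w$.* At such a point $u\ge2nt_1=1+10w^2$. The first term of $W_1$ would be at least $\psi(5w^2)\ge2w^2>10/n$.

(2) *At time $t_1$ the flow has no point with $\sigma\ge w$ and $R\ge3$.* The first term of $W_2$ would be at least $\psi(1)>10/n$.

(3) *For $t\le t_1$ the flow does not meet $\partial\mathcal H_t$.* At a point of the flow with $|x|^2=\frac34b$, (6.2) gives
$$\tfrac34b\le R\le\tfrac34b\,(1+8\ell^2)+\frac8{n^2\ell}+4\ell^3\le\tfrac45b .$$
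So the point is not on $\partial B_3$. If it had $\sigma=5w$, the first term of $W_3$ would be at least $b/9\ge\frac23w^2>10/n$.

By (3), the intersection number of $F_t$ with $\mathcal H_t$ stays odd. Therefore
$$M'=\{p\in M:\ |F(p,t_1)|<3,\ \sigma(F(p,t_1))>w\}$$
is nonempty. It is open. By (1) and (2) it is also closed, and $F_{t_1}$ maps it into $B_2$. By properness, $M'$ is a closed manifold.

Since $\Box R=-2n$, the flow of $M'$ cannot remain smooth until time $t_1+2/n<3/n$. This is a contradiction. □

*Proof of Theorem B.* (i) Start with a smooth closed convex hypersurface of the subspace $\{y=0\}$ that lies in $\{z\le0\}$ and contains the flat disc $\{z=0,\ |x|\le10\}$. For $j\ge1$ put
$$p_j=(2^{-j}\mathbf e,0,0),\qquad r_j=2^{-2j-2}.$$
The discs of radius $r_j$ about $p_j$ are disjoint. Replace each of them by the corresponding wall and raised disc of $p_j+r_j\mathcal M$. Call the result $\Sigma$.

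By Lemma 6.1, the modified flat face is an $L$-Lipschitz graph over $P_*$. On this face take
$$P_q=\{(x\cos\alpha,-x\sin\alpha,0):x\in\mathbb R^n\},$$
where $\alpha=\alpha(q)\in[0,\pi/4]$ is continuous, equals $\pi/4$ for $|x(q)|\le3$, and equals $0$ for $|x(q)|\ge5$. On the rest of $\Sigma$ take the tangent plane. The flat part has slope $\tan\alpha\le1$ over $P_q$. So for small $r_0$, $\Sigma$ satisfies the $L$ Lipschitz condition with continuous planes.

Suppose $F$ is a smooth flow out of $\Sigma$ on $(0,T]$. Choose $j$ so large that $3r_j^2/n<T/2$ and that $r_j^{-1}(\Sigma-p_j)$ agrees with $\mathcal M$ in $B_{Q^4+1}$. For small $t_0$, the map $F_{t_0}$ takes values in the $\delta r_j$-neighborhood of $\Sigma$ and is homologous to $\Sigma$ there. It therefore has odd intersection number with $p_j+r_j\mathcal H_0$. The rescaled flow
$$r_j^{-1}\big(F(\cdot,t_0+r_j^2t)-p_j\big)$$
contradicts Proposition 6.1.

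(ii) Let $d=k-2$, and carry out the construction above in dimension $d$ and codimension $d+1$. Mollify the graph function of the modified face at scale $\varepsilon$, using an even kernel. This changes nothing away from the steps, where the function is linear, and it does not increase the Lipschitz constant.

We obtain smooth submanifolds $\Sigma^\varepsilon\subset\mathbb R^{2d+1}$ with a common $r_0$ and a common modulus of continuity of the planes. By the argument just given, their flows become singular at times tending to zero with $\varepsilon$.

The products $\Sigma^\varepsilon\times S^{n-d}$ lie in $\mathbb R^{n+k}\subset\mathbb R^{n+m}$. Use the tangent planes of the sphere as reference planes in the second factor. For large $k$ the products satisfy the $L$ Lipschitz condition uniformly, because $145\log d/\sqrt d\le150\log k/\sqrt k$. By uniqueness for smooth compact initial data, their flows are products. So these flows also become singular at times tending to zero. □

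*Proof of the second part of Corollary B.* Insert copies of the step $\mathcal M$ into the plane $\{y=0,\ z=0\}$ at the points of a lattice with spacing much larger than $Q^4$. Mollify the graph function over $P_*$ at a scale much smaller than $\delta$. The result is a smooth graph with periodic differential and the required Lipschitz constant. Its flow is the lift of a compact flow, so it is proper. By Proposition 6.1 it becomes singular by time $3/n$. □
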